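\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\DIV}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Local and nonlocal degenerate Cahn-Hilliard equations:\\
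Incompressible limit, pressure jump and invasion in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $\gamma\to\infty$ in the degenerate Cahn-Hilliard model of tumor growth with pressure $p=u^\gamma$. Elbar, Perthame, Poiatti and Skrzeczkowski obtained this limit for a fixed interaction range $\eps>0$ and well-prepared data, and left open the local, fourth order case $\eps=0$. We prove it on the whole range $0\le\eps\le1$, in every dimension, for all data of finite energy below the homeostatic density, and with $\eps$ allowed to vary with $\gamma$. The density converges uniformly on the time interval $[0,\infty)$, the pressure and the flux converge strongly, and the complementarity condition holds. The $L^2_tH^1_x$ bound on the pressure, which was the missing step in the local case, turns out to be false. We replace it by an energy identity for the limit problem. We also prove exponential relaxation with the optimal exponent for finite $\gamma$, and complete invasion in finite time for $\gamma=\infty$.
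\end{abstract}

\section{Introduction}

A growing tissue can be described by a cell density driven by a stiff pressure $p=u^\gamma$, or by a saturated region with a moving boundary. The incompressible limit $\gamma\to\infty$ leads from the first description to the second. If adhesion between cells is included, the density solves a Cahn-Hilliard equation with degenerate mobility. Elbar, Perthame, Poiatti and Skrzeczkowski \cite{EPPS} established the limit when adhesion acts at a fixed distance $\eps>0$, so that the equation is of second order. Their proof uses a bound on $\nabla p$ in $L^2$, and bounds on time derivatives which need well-prepared data. They left the local equation as an open question \cite[Section 4.3]{EPPS}, and named the bound on $\nabla p$ as the obstruction.

We answer this question. The bound on $\nabla p$ fails for the local equation, but the incompressible limit holds nevertheless, with strong convergence of the pressure. The same argument covers the nonlocal equation without preparation of the data, and all joint limits in $(\gamma,\eps)$.

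\subsection{Mathematical setting}

Let $\Omega$ be a flat torus of dimension $d\ge1$, and put $Q_T=\Omega\times(0,T)$ and $Q=\Omega\times(0,\infty)$. Given the homeostatic pressure $p_H>0$, we consider
\begin{equation}\label{CH}
\p_tu-\DIV(u\nabla\mu)=uG(p),\qquad \mu=p+B_\eps u,\qquad G(p)=p_H-p,
\end{equation}
with parameters $\gamma\in[1,\infty]$ and $\eps\in[0,1]$. The density $u\ge0$ and the pressure are related by
\begin{equation}\label{law}
p=u^\gamma\quad\text{if }\gamma<\infty,\qquad\qquad u\le1,\quad p\ge0,\quad p(1-u)=0\quad\text{if }\gamma=\infty.
\end{equation}
Let $\omega\in C_c^\infty(\R^d)$ be a radial probability density and $\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$. We set
\[
B_\eps u=\frac{u-\omega_\eps*u}{\eps^2}\quad(\eps>0),\qquad B_0u=-\kappa\Delta u,\qquad \kappa=\frac1{2d}\int_{\R^d}|y|^2\omega(y)\,dy.
\]
The value of $\kappa$ only affects constant factors, and we write all formulas for $\kappa=1$. The Fourier symbol of $B_\eps$ is $b_\eps(k)=\eps^{-2}\int\omega(y)(1-\cos(\eps k\cdot y))\,dy$, with $b_0(k)=|k|^2$. It is continuous in $\eps\in[0,1]$ and satisfies
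\begin{equation}\label{symbol}
c\min(|k|^2,\eps^{-2})\le b_\eps(k)\le|k|^2 .
\end{equation}
We write $[u]_\eps^2=\sum_kb_\eps(k)|\hat u(k)|^2=\int uB_\eps u$. Integrals without a domain and the norms $\|\cdot\|_q$ refer to the space variable. The homeostatic density is $u_H=p_H^{1/\gamma}$, with $u_H=1$ for $\gamma=\infty$. It lies between $\min(1,p_H)$ and $\max(1,p_H)$.

\begin{Ass}[Initial condition]\label{ass}
All initial data satisfy $0\le u_0\le u_H$ and $[u_0]_\eps<\infty$.
\end{Ass}

The second condition is void if $\eps>0$, and means $u_0\in H^1(\Omega)$ if $\eps=0$.

With $v=u/u_H$ and $h(v)=v\log v-v+1$, the energy, the entropy and the entropy dissipation are
\[
\cE(u)=\frac12[u]_\eps^2+\int\Big(\frac{u^{\gamma+1}}{\gamma+1}-p_Hu\Big),\qquad
\Phi(u)=\int h(v),\qquad
\cD(u)=u_H[\nabla v]_\eps^2+p_H\int g_\gamma(v),
\]
where $g_\gamma(v)=v\,(v^\gamma-1)\log v\ge0$. For $\gamma=\infty$ we omit the power in $\cE$ and put $g_\infty(v)=v|\log v|$. We also define $\cR=0$ if $\eps=0$, and otherwise
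\[
\cR=\int upB_\eps u=\frac1{2\eps^2}\iint\omega_\eps(y)\big(u(x)-u(x-y)\big)\big((up)(x)-(up)(x-y)\big)\,dx\,dy\ \ge0 .
\]
In the next definition, $j$ stands for $\sqrt u\,\nabla\mu$.

\begin{definition}\label{def}
A \emph{weak solution} is a triple $(u,p,j)$ with the following properties. The function $u\ge0$ is weakly continuous from $[0,\infty)$ to $L^2(\Omega)$, and $u(0)=u_0$. The functions $\nabla u$, $B_\eps u$, $p$, $\sqrt u\,p$ and $j$ belong to $L^2(Q_T)$ for all $T$, and $j=0$ on $\{u=0\}$. The relation \eqref{law} holds and, with $\mu=p+B_\eps u$,
\begin{equation}\label{weak}
\p_tu=\DIV(\sqrt u\,j)+uG(p),\qquad \sqrt u\,j=\nabla(u\mu)-\mu\nabla u
\end{equation}
in the sense of distributions. Finally,
\begin{align}
\cE(u(t))+\int_0^t\Big(\|j\|_2^2+\|\sqrt u\,G(p)\|_2^2+\cR\Big)&\le\cE(u_0)+p_H\int_0^t[u]_\eps^2,\label{energy}\\
\Phi(u(t))+\int_s^t\cD(u)&\le\Phi(u(s)),\label{entropy}
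\end{align}
for $s=0$ and almost every $s>0$, and for all $t\ge s$.
\end{definition}

For smooth positive solutions, \eqref{energy} and \eqref{entropy} follow by testing \eqref{CH} with $\mu-p_H$ and with $u_H^{-1}\log v$, and discarding nonnegative terms.

\begin{lemma}\label{exist}
A weak solution exists for all $(\gamma,\eps)$ and all data satisfying Assumption \ref{ass}. If $\eps>0$, there is one with $p\le p_H+C_\eps$ in $Q$, where $C_\eps$ depends neither on $\gamma$ nor on $u_0$.
\end{lemma}

\subsection{The main results}

\begin{theorem}[Incompressible limit]\label{thm:limit}
Let $\gamma_n\to\infty$ be finite exponents and let $\eps_n\to\eps$ in $[0,1]$. Let $(u_n,p_n,j_n)$ be weak solutions with parameters $(\gamma_n,\eps_n)$ whose data satisfy
\begin{equation}\label{data}
u_{0,n}\to u_0\ \text{ in }L^2(\Omega),\qquad [u_{0,n}]_{\eps_n}\to[u_0]_\eps<\infty,
\end{equation}
with $u_0\not\equiv0$. There is a weak solution $(u,p,j)$ with parameters $(\infty,\eps)$ and datum $u_0$ such that, along a subsequence,
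\begin{gather}
\sup_{t\ge0}\|u_n(t)-u(t)\|_q\to0\qquad\text{for all }q<\infty,\label{conv1}\\
\|p_n-p\|_{L^2(Q)}+\|\mu_n-\mu\|_{L^2(Q)}+\|j_n-j\|_{L^2(Q)}\to0 .\label{conv2}
\end{gather}
If $\eps_n\equiv0$, then also $\sup_{t\ge0}\|u_n(t)-u(t)\|_{H^1}\to0$. If $\eps>0$, then also $\nabla p_n\to\nabla p$ in $L^2(Q_T)$ for all $T$, and the whole sequence converges.

Every weak solution with $\gamma=\infty$ satisfies \eqref{energy} with equality. It also satisfies the complementarity condition $p\,\p_tu=0$, in the distributional form
\begin{align}
&p\,\big(\Delta p+\DIV(u\nabla B_\eps u)+uG(p)\big)=0&&\text{if }\eps>0,\label{comp1}\\
&\DIV(\mu\sqrt u\,j)-|j|^2+u\mu G(p)=\p_t\frac{|\nabla u|^2}2-\DIV(\p_tu\,\nabla u)&&\text{if }\eps=0 .\label{comp0}
\end{align}
\end{theorem}

The left side of \eqref{comp0} is the weak form of $\mu\,\p_tu$, and the right side is that of $-\Delta u\,\p_tu$. The product $\p_tu\,\nabla u$ is defined because $\p_tu\in L^2_tH^{-1}_x$ and $\nabla u\in L^2_tH^1_x$. Condition \eqref{data} holds for $u_{0,n}=p_H^{1/\gamma_n}u_0$ whenever $0\le u_0\le1$ and $[u_0]_\eps<\infty$. For $\eps>0$ it is just convergence in $L^2$.

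For comparison, \cite[Theorem 1.5]{EPPS} treats a fixed small $\eps>0$ and $d\le3$, and assumes a uniform bound on $\|\Delta u_0^{\gamma+1}\|_1+\|\nabla u_0\|_2+\|\Delta u_0\|_1$. Its convergences hold along a subsequence, the strong ones on bounded time intervals, and $\nabla p_n$ converges weakly.

Our second result describes the local limit. It gives the Hele-Shaw equation on the whole tumor zone, and shows that the pressure has no Sobolev regularity unless it is trivial.

\begin{theorem}[Tumor zone and pressure jump]\label{thm:jump}
Let $(u,p,j)$ be a weak solution with $\gamma=\infty$ and $\eps=0$.
\begin{itemize}
\item[(i)] The set $\{u=1\}$ coincides, up to a null set, with an open set $\mathcal O\subset Q$. We have $-\Delta p=G(p)$ in $\mathcal O$, and $p=0$ a.e.\ outside $\mathcal O$.
\item[(ii)] Let $I$ be an open interval such that $u(t)\not\equiv1$ for all $t\in I$. If $p(t)\in W^{1,1}(\Omega)$ for a.e.\ $t\in I$, then $u<1$ and $p=0$ a.e.\ in $\Omega\times I$.
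\item[(iii)] Suppose that $u_0=1$ on a ball and $u_0\not\equiv1$. Then $p\notin L^1(0,T;W^{1,1}(\Omega))$ for every $T>0$. For such $u_0$, any sequence as in Theorem \ref{thm:limit} with $\eps=0$ satisfies $\|\nabla p_n\|_{L^q(Q_T)}\to\infty$ for all $q>1$ and $T>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness and rate in the nonlocal case]\label{thm:rate}
Let $\eps>0$. For every $\gamma\in[1,\infty]$, the weak solution is unique. For $\gamma<\infty$, it is the only nonnegative distributional solution of \eqref{CH} with datum $u_0$ which lies in $L^{\gamma+2}(Q_T)$ for all $T$. If $u_\gamma$ and $u_\infty$ are solutions with exponents $\gamma$ and $\infty$ and initial masses at least $m>0$, then
\[
\sup_{t\ge0}\|u_\gamma(t)-u_\infty(t)\|_{H^{-1}}\le C\big(\gamma^{-1/2}+\|u_\gamma(0)-u_\infty(0)\|_{H^{-1}}\big),\qquad C=C(\Omega,\omega,p_H,\eps,m).
\]
\end{theorem}

The solutions of \cite[Lemma 1.3]{EPPS} lie in $L^{2\gamma+1}(Q_T)$. Hence they coincide with ours, and their pressure is bounded uniformly in time and in $\gamma$. Our last result quantifies the convergence $u(t)\to u_H$, which is proved without a rate in \cite[Theorem 1.6]{EPPS}.

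\begin{theorem}[Long time behavior]\label{thm:long}
Let $m>0$. There are $c,T_*>0$, depending only on $\Omega,\omega,p_H,m$, such that the following holds for all $(\gamma,\eps)$ and all weak solutions with $\int u_0\ge m$.
\begin{itemize}
\item If $\gamma=\infty$, then $u=1$, $p=p_H$ and $j=0$ for $t\ge T_*$.
\item If $\gamma<\infty$, then
\begin{equation}\label{decay}
c\,\|u(t)-u_H\|_1^2\le\Phi(u(t))\le\gamma^{-\frac{d+4}2}e^{-c\gamma(t-T_*)}\qquad\text{for }t\ge T_* .
\end{equation}
Moreover, $\|u(t)-u_H\|_1=O(e^{-\nu t})$ for every $\nu<\gamma p_H$. The number $\gamma p_H$ cannot be increased.
\end{itemize}
\end{theorem}

\begin{remark}
Two points are not settled here. First, we do not prove uniqueness for $\eps=0$, which is why a subsequence remains in that case. As long as $u<1$, the function $e^{-p_Ht}u$ solves the thin-film equation after a change of time. To our knowledge, uniqueness for that equation is known only under additional hypotheses \cite{John,TC}. Second, we do not claim that the rate $\gamma^{-1/2}$ is optimal.
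\end{remark}

\subsection{Literature review}

\textbf{Incompressible limits.} For second order growth models, the theory goes back to \cite{PQV}; see \cite{HLP} for a model with nonlocal drift and growth. The rate $\gamma^{-1/2}$ in $H^{-1}$, on bounded time intervals and for given drift and growth rate, is due to David, D\k{e}biec and Perthame \cite{DDP}. Section \ref{sec:rate} adapts their method. Rates in the Wasserstein distance are in \cite{DMS,CGS}. For the local Cahn-Hilliard equation we know of two earlier results. Elbar, Perthame and Poulain \cite{EPP} pass to the limit in a system relaxed by a fixed viscosity. Elbar, Perthame and Skrzeczkowski \cite{EPS} treat radial stationary states in a confining potential and compute their pressure jump. Theorem \ref{thm:jump} is a counterpart of this jump for the evolution, without symmetry. The limit $\eps\to0$ with a fixed potential is studied in \cite{ES}.

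\medskip\noindent
\textbf{Strong convergence from energy identities.} An energy inequality for a sequence, combined with an energy identity for its limit, forces the dissipation to converge. This principle is familiar for gradient flows \cite{Serfaty}, and related arguments for second order incompressible limits appear in \cite{LX,David,EPPS}. Our main task is to prove the identity for a fourth order equation with both a constraint and a vanishing mobility. The argument of Lemma \ref{lem:var} is known from models with density constraints; see \cite{DM,GKM}.

\medskip\noindent
\textbf{Thin-film estimates.} Bounds on $\int u^{n-4}|\nabla u|^6$ by $\int u^n|\nabla\Delta u|^2$ are due to Bernis \cite{Bernis} in one dimension and to Gr\"un \cite{Grun} in several. Giacomelli, Gr\"un and Utley \cite{GGU} recently reached all $n\in(\frac12,3)$ in every dimension. We need a version for $n=1$ in which only $\nabla(p-\Delta u)$ is controlled and $\Delta u$ may jump. We obtain it by iterating an inequality of Lions and Villani \cite{LV}. Localized entropy estimates are a standard tool for the set $\{u=0\}$, see \cite{BDGG}. We use them for the set $\{u=1\}$, in the spirit of energy methods for dead cores \cite{ADS}.

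\section{Basic a priori estimates}\label{sec:apriori}

We often use that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets. Thus $p\nabla u=0$ if $\gamma=\infty$, while $p\nabla u=\nabla u^{\gamma+1}/(\gamma+1)$ if $\gamma<\infty$. The second equation in \eqref{weak} is therefore equivalent to
\begin{equation}\label{flux}
\sqrt u\,j=\nabla P+\nabla(uB_\eps u)-B_\eps u\,\nabla u,\qquad P=\frac{up}{1+1/\gamma}.
\end{equation}

\subsection{Energy and entropy estimates}

\begin{proposition}
Every weak solution satisfies
\begin{gather}
\|\nabla u\|_2^2+[u]_\eps^2+\|B_\eps u\|_2^2\le C[\nabla u]_\eps^2\le C\cD(u),\qquad\int_0^\infty\cD(u)\le|\Omega|,\label{est1}\\
\sup_{t\ge0}\,[u(t)]_\eps^2+\int_Q\big(|j|^2+uG(p)^2\big)\le C,\qquad\int_{Q_T}p^2\le C(1+T),\label{est2}\\
\sup_{t\ge0}\|u(t)\|_{\gamma+1}\le\big(C(\gamma+1)\big)^{\frac1{\gamma+1}}\qquad(\gamma<\infty).\label{est3}
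\end{gather}
The constants depend only on $\Omega,\omega,p_H$ and, in \eqref{est2}--\eqref{est3}, on an upper bound for $[u_0]_\eps$.
\end{proposition}

\begin{proof}
Since $\Phi(u_0)\le|\Omega|$, \eqref{est1} follows from \eqref{symbol} and \eqref{entropy}. Since $h(v)\ge(\sqrt v-1)^2$, the mass is bounded. By \eqref{est1}, the right side of \eqref{energy} is bounded uniformly in $t$. This gives \eqref{est3} and the first part of \eqref{est2}. Finally, $p\le1$ where $u<1$, and $G(p)^2\le uG(p)^2$ elsewhere.
\end{proof}

\subsection{Weak compactness}

\begin{proposition}\label{prop:compact}
Let $\gamma_n<\infty$ be either constant, equal to $\gamma$, or tend to $\gamma=\infty$. Let $\eps_n\to\eps$, and let $(u_n,p_n,j_n)$ be weak solutions satisfying \eqref{data}. There is a weak solution $(u,p,j)$ with parameters $(\gamma,\eps)$ such that, along a subsequence and for all $T<\infty$:
\begin{itemize}
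\item[(a)] $u_n\to u$ in $L^2(Q_T)$ and a.e., and $u_n(t_n)\rightharpoonup u(t)$ in $L^2(\Omega)$ whenever $t_n\to t<\infty$;
\item[(b)] $\nabla u_n$, $B_{\eps_n}u_n$, $p_n$, $\sqrt{u_n}\,G(p_n)$ and $j_n$ converge weakly in $L^2(Q_T)$ to $\nabla u$, $B_\eps u$, $p$, $\sqrt u\,G(p)$ and a field $\tilde\jmath$ with $j=\tilde\jmath\,\one_{\{u>0\}}$;
\item[(c)] $\int_0^T\cR\le\liminf\int_0^T\cR_n$ and $\int_{Q_T}g_\gamma(v)\le\liminf\int_{Q_T}g_{\gamma_n}(v_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{est2} and \eqref{est3}, $u_n$ is bounded in $L^\infty_tL^2_x$, while $\sqrt{u_n}\,j_n$ and $u_nG(p_n)$ are bounded in $L^2_tL^1_x$. So each Fourier coefficient of $u_n$ is bounded in $H^1(0,T)$, and we may assume that it converges locally uniformly. By \eqref{symbol} and \eqref{est1},
\[
\int_0^\infty\sum_{|k|>K}|k|^2|\hat u_n(k)|^2\le C(K^{-2}+\eps_n^2).
\]
This proves (a), and shows that $\nabla u_n\to\nabla u$ strongly in $L^2(Q_T)$ if $\eps=0$. If $\eps>0$, then $B_{\eps_n}u_n$ converges strongly instead. Statement (b) follows by a further extraction. In both cases each product in \eqref{flux} and in the first equation of \eqref{weak} has a strongly convergent factor, so these equations pass to the limit.

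If $\gamma<\infty$, then $p=u^\gamma$ by a.e.\ convergence. If $\gamma=\infty$, then \eqref{est3} gives $u\le1$, and $u_n\to u$ in every $L^q(Q_T)$ with $q<\infty$. Also $p_n(1-u_n)\le1/\gamma_n$, so that $p(1-u)=0$.

The first inequality in (c) is trivial for $\eps=0$. For $\eps>0$ it follows from Fatou's lemma if $\gamma<\infty$, and from the strong $L^2$ convergence of $u_nB_{\eps_n}u_n$ if $\gamma=\infty$. The second inequality is Fatou's lemma. By (a)--(c), convexity and Fatou's lemma in the Fourier variable, the left sides of \eqref{energy} and \eqref{entropy} are lower semicontinuous along the sequence. The right sides converge: we use \eqref{data}, the formula $[u_n]_{\eps_n}^2=\int u_nB_{\eps_n}u_n$, and the strong convergence of $u_n(s)$ for $s=0$ and, after extraction, for a.e.\ $s$.
\end{proof}

\subsection{Existence and a bound on the pressure}

\begin{proof}[Proof of Lemma \ref{exist}]
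Let first $\eps>0$, $\gamma<\infty$, and let $u_0$ be smooth and positive. Put $a=\eps^{-2}$. Given $\tilde u\ge0$ with $\int\tilde u(t)\le u_H|\Omega|$, consider
\[
\p_tu=\DIV\big((\gamma u^\gamma+au)\nabla u\big)-a\DIV(u\nabla\omega_\eps*\tilde u)+u(p_H-u^\gamma).
\]
Jensen's inequality gives $\int u(t)\le u_H|\Omega|$. We have $|a\Delta\omega_\eps*\tilde u|\le C_\eps$. At a spatial maximum, $\p_tu\le u(C_\eps+p_H-u^\gamma)$, and so $u^\gamma\le p_H+C_\eps$. At a spatial minimum we then have $\p_tu\ge-2C_\eps u$. The equation is thus uniformly parabolic on bounded time intervals. The classical theory \cite[Chapter V]{LSU} and Schauder's fixed point theorem give a global positive classical solution with $\tilde u=u$. It satisfies \eqref{energy} and \eqref{entropy}.

Proposition \ref{prop:compact} now gives the other cases. We first approximate a general datum by smooth positive ones. We then let $\eps_n\to0$ with a fixed datum in $H^1$. Finally, we let $\gamma_n\to\infty$ with the data $p_H^{1/\gamma_n}u_0$. For fixed $\eps>0$ the bound on $p$ is preserved.
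\end{proof}

\section{Incompressible limit: proof of Theorem \ref{thm:limit}}\label{sec:limit}

We first prove energy and entropy identities for the limit problem. In Sections \ref{sec:bernis}--\ref{sec:locent}, $(u,p,j)$ is any weak solution with $\gamma=\infty$. Thus $0\le u\le1$, $\p_tu\in L^2(0,T;H^{-1})$ and $u\in C([0,\infty);L^2)$.

We fix a smooth nondecreasing function $\eta_1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We put $\eta_\delta=\eta_1(\cdot/\delta)$ for $0<\delta<1/2$, and
\[
w=1-u,\qquad\Theta=\frac{|\nabla u|^2}u\,\one_{\{u>0\}} .
\]

\subsection{A Bernis estimate in the presence of the pressure}\label{sec:bernis}

Let $\eps=0$. For a.e.\ $t$ we have $u\in H^2$ and $u\mu\in W^{1,1}\cap L^2$. Let $\eta$ be smooth and vanish near $0$. The product rule for $(\eta(u)/u)\,u\mu$ and \eqref{weak} give
\begin{equation}\label{gradmu}
\nabla\big(\eta(u)\mu\big)=\eta(u)\frac j{\sqrt u}+\eta'(u)\,\mu\nabla u .
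\end{equation}
Recall that $\nabla u$ and $\Delta u$ vanish a.e.\ on $\{u=0\}\cup\{u=1\}$, and that $\mu=-\Delta u$ on $\{u<1\}$.

\begin{lemma}\label{lem:bernis}
Let $\eps=0$. For a.e.\ $t$,
\[
\int\big(|D^2u|^3+\Theta^3\big)\le C(\Omega)\int|j|^2 .
\]
In particular, $D^2u,\Theta\in L^3(Q)$ and $\nabla u\in L^6(Q)$.
\end{lemma}

\begin{proof}
Put $f=|\Delta u|$. By Lemma \ref{lem:LV}, $\Theta\in L^2(\Omega)$. Let $F\in C^1(\R)$ be odd and nondecreasing, with $F$ and $F'$ bounded. Since $\eta_\delta(u)F(\mu)=\eta_\delta(u)F(\eta_{\delta/2}(u)\mu)$, formula \eqref{gradmu} shows that
\[
\nabla\big(\eta_\delta(u)F(\mu)\big)=\eta_\delta(u)F'(\mu)\frac j{\sqrt u}+\eta_\delta'(u)F(\mu)\nabla u\in L^2(\Omega).
\]
We multiply by $\nabla u$ and integrate by parts. Only the set $\{0<u<1\}$ contributes to the resulting integrals, so the pressure drops out:
\[
\int\eta_\delta(u)\,fF(f)\le\int F'(f)\,|j|\,\Theta^{1/2}+C\|F\|_\infty\int_{\{\delta<u<2\delta\}}\Theta .
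\]
The last term tends to zero with $\delta$. For $2<q<3$, we then let $F(y)$ tend to $|y|^{q-2}y$, keeping $F'(y)\le(q-1)|y|^{q-2}$. We obtain
\begin{equation}\label{boot}
\int f^q\le2\|j\|_2\Big(\int f^{2q-4}\,\Theta\Big)^{1/2}.
\end{equation}
Let $q_k=3-2^{-k}$ and $I_k=\int f^{q_k}$. Then $I_0<\infty$ and $2q_{k+1}-4=q_k-1$. H\"older's inequality and Lemma \ref{lem:LV} give $\int f^{q_k-1}\Theta\le CI_k$. Hence \eqref{boot} yields
\[
I_{k+1}\le C\|j\|_2\,I_k^{1/2},
\]
with $C$ independent of $k$. It follows that $\limsup I_k\le C^2\|j\|_2^2$. By Fatou's lemma the same bound holds for $\int f^3$. We conclude by Lemma \ref{lem:LV} with $q=3$.
\end{proof}

The exponents in this lemma give exactly the regularity in time that we need.

\begin{lemma}\label{lem:time}
Let $\eps=0$. Then $\|u(\cdot+\tau)-u\|_{L^3(Q_T)}^2=o(\tau)$ as $\tau\downarrow0$, and $u\in C^{1/6}([0,T];L^3)$.
\end{lemma}

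\begin{proof}
For $f=u(\cdot+\tau)-u$ we have
\[
\|f\|_{L^3(Q_T)}^3\le\|f\|_{L^2(0,T;H^{-1})}\,\big\||f|f\big\|_{L^2(0,T;H^1)}\le C\tau\,\|f\|_{L^3(Q_T)}\|f\|_{L^6(0,T;W^{1,6})} .
\]
The last factor tends to zero by Lemma \ref{lem:bernis} and the continuity of translations. The second claim follows from Lemma \ref{lem:tools}(a).
\end{proof}

\subsection{The complementarity condition and the energy identity}

\begin{lemma}\label{lem:var}
Let $\eps\in[0,1]$. For a.e.\ $t$, every $\psi\in H^1(\Omega)$ which vanishes a.e.\ on $\{u(t)<1\}$ satisfies $\langle\p_tu(t),\psi\rangle=0$, that is, $\int j\cdot\nabla\psi=\int G(p)\psi$.
\end{lemma}

\begin{proof}
At a.e.\ $t>0$, the map $u:[0,\infty)\to H^{-1}$ is differentiable, with derivative given by \eqref{weak}. We may assume $\psi\ge0$. Then $s\mapsto\int u(s)\psi$ attains its maximum at $s=t$.
\end{proof}

\begin{proposition}\label{prop:identity}
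Equality holds in \eqref{energy} for all $t$. Moreover, \eqref{comp1} holds if $\eps>0$. If $\eps=0$, then \eqref{comp0} holds and $u\in C([0,\infty);H^1)$.
\end{proposition}

\begin{proof}
We have $\ddt\int u=\int uG(p)$, and $\int upB_\eps u=\cR$ also when $\eps=0$. So the equality in \eqref{energy} amounts to
\begin{equation}\label{EI}
\frac12[u(t)]_\eps^2-\frac12[u_0]_\eps^2=\int_{Q_t}\big(u\mu G(p)-|j|^2\big).
\end{equation}
Let $\eps>0$. By \eqref{flux}, $\nabla p=\sqrt u\,j-u\nabla B_\eps u\in L^2(Q_T)$, and $j=\sqrt u\,\nabla\mu$. Lemma \ref{lem:var} with $\psi=\varphi p$, for smooth $\varphi$, gives \eqref{comp1}. It also gives $\ddt\frac12[u]_\eps^2=\langle\p_tu,B_\eps u\rangle=\langle\p_tu,\mu\rangle$, which is \eqref{EI}.

Let now $\eps=0$. We cannot test with $p$ or with $\Delta u$ separately, and $\nabla\mu$ is not controlled near $\{u=0\}$.

\medskip\noindent\textbf{Step 1. A truncated energy.}
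Fix $0\le\varphi\in C^\infty(\Omega)$ and $\delta$. Write $\eta=\eta_\delta$, $\chi=\eta^2$, and set
\[
z=\int_0^u\eta(y)\,dy,\qquad e(t)=\frac12\int\varphi|\nabla z(t)|^2,\qquad A=-\DIV(\varphi\nabla z),\qquad\zeta=\varphi p+\eta(u)A .
\]
By Lemma \ref{lem:bernis}, $A\in L^3(Q_T)$. Since $\chi(u)p=p$,
\[
\zeta=\chi(u)\big(\varphi\mu-\nabla\varphi\cdot\nabla u\big)-\tfrac12\varphi\chi'(u)|\nabla u|^2 .
\]
We differentiate, using \eqref{gradmu} and the equality $\mu=-\Delta u$ where $\chi'(u)\neq0$. This gives
\begin{equation}\label{gradzeta}
\begin{gathered}
\nabla\zeta=\chi(u)\Big(\varphi\frac j{\sqrt u}+\mu\nabla\varphi-\nabla(\nabla\varphi\cdot\nabla u)\Big)+r_\delta,\\
\sqrt u\,|r_\delta|\le C\big(|D^2u|\,\Theta^{1/2}+\Theta^{3/2}+\Theta\big)\one_{\{\delta<u<2\delta\}},
\end{gathered}
\end{equation}
with $C$ independent of $\delta$. By Lemma \ref{lem:bernis}, $\zeta\in L^2(0,T;H^1)$, and $\sqrt u\,r_\delta\to0$ in $L^2(Q_T)$ as $\delta\to0$.

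\medskip\noindent\textbf{Step 2. The chain rule for fixed $\delta$.}
For a.e.\ $t$ and every $s\ge0$, convexity and \eqref{law} give
\[
e(s)-e(t)\ge\int A(t)\big(z(s)-z(t)\big),\qquad0\ge\int\varphi\,p(t)\big(u(s)-u(t)\big).
\]
We add these inequalities and expand $z$ to first order in $u$:
\begin{equation}\label{subgrad}
e(s)-e(t)\ge\int\zeta(t)\big(u(s)-u(t)\big)-C_\delta\|A(t)\|_3\,\|u(s)-u(t)\|_3^2 .
\end{equation}
Take $s=t\pm\tau$, multiply by $\theta(t)/\tau$ with $0\le\theta\in C_c^\infty(0,T)$, and integrate in $t$. By H\"older's inequality and Lemma \ref{lem:time}, the last term disappears as $\tau\to0$. The two signs give opposite inequalities, so
\[
-\int_0^Te\,\theta'=\int_0^T\theta\,\langle\p_tu,\zeta\rangle .
\]
Thus $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$ such that $\tilde e'=\langle\p_tu,\zeta\rangle$.

In fact $e(s)=\tilde e(s)$ for every $s\ge0$. Lower semicontinuity gives $e(s)\le\tilde e(s)$. For the converse, average \eqref{subgrad} over $t\in J=(s,s+\tau)$. By the H\"older continuity in Lemma \ref{lem:time}, the average of the right side is bounded in absolute value by
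\[
\|\zeta\|_{L^2(J;H^1)}\|\p_tu\|_{L^2(J;H^{-1})}+C_\delta\|A\|_{L^3(\Omega\times J)},
\]
which tends to zero with $\tau$.

\medskip\noindent\textbf{Step 3. Removing the truncation.}
We have shown that $e(t)-e(0)=\int_{Q_t}(uG(p)\zeta-\sqrt u\,j\cdot\nabla\zeta)$. We let $\delta\to0$, using \eqref{gradzeta} and $|\chi'(u)||\nabla u|^2\le C\Theta\one_{\{\delta<u<2\delta\}}$. For every $t$, dominated convergence gives
\begin{multline*}
\frac12\int\varphi\big(|\nabla u(t)|^2-|\nabla u_0|^2\big)\\
=\int_{Q_t}\Big(\varphi\big(u\mu G(p)-|j|^2\big)-\mu\sqrt u\,j\cdot\nabla\varphi\Big)-\int_0^t\langle\p_tu,\nabla\varphi\cdot\nabla u\rangle .
\end{multline*}
By linearity this holds for all smooth $\varphi$, which is \eqref{comp0}. The choice $\varphi=1$ gives \eqref{EI}. In particular $\|\nabla u(t)\|_2$ is continuous, and so $u\in C([0,\infty);H^1)$.
\end{proof}

\subsection{A localized entropy identity}\label{sec:locent}

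\begin{lemma}\label{lem:locent}
Let $\eps=0$ and $\phi\in C^2(\Omega\times[0,\infty))$. Then $\int\phi\,h(u)$ is locally absolutely continuous on $[0,\infty)$, and
\begin{multline}\label{locent}
\ddt\int\phi\,h(u)+\int\phi\,\big(|\Delta u|^2+p_Hu|\log u|\big)\\
=\int h(u)\p_t\phi-\int\Delta u\,\big((2+\log u)\nabla u\cdot\nabla\phi+u\log u\,\Delta\phi\big).
\end{multline}
\end{lemma}

\begin{proof}
Let $V=\phi\nabla u+u\log u\,\nabla\phi$. Then $|V|\le C\sqrt u\,(1+\Theta^{1/2})$, and $V\in L^2(0,T;H^1)$ because $|\log u||\nabla u|\le C\Theta^{1/2}$. We test \eqref{weak} with $\phi\log\max(u,\delta)\in L^2(0,T;H^1)$ and let $\delta\to0$. Since $up\log u=0$, we find
\[
\ddt\int\phi\,h(u)+p_H\int\phi\,u|\log u|=\int h(u)\p_t\phi-\int_{\{u>0\}}\frac j{\sqrt u}\cdot V .
\]
By \eqref{gradmu},
\[
-\int\eta_\delta(u)\frac j{\sqrt u}\cdot V=\int\eta_\delta(u)\,\mu\DIV V+\int\eta_\delta'(u)\,\mu\nabla u\cdot V .
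\]
The last integrand is at most $C|\mu|(1+\Theta)\one_{\{\delta<u<2\delta\}}$ in absolute value, so its integral tends to zero. Finally, $\DIV V=0$ a.e.\ on $\{u=0\}\cup\{u=1\}$. Hence the first integral on the right tends to $-\int\Delta u\DIV V$, and \eqref{locent} follows.
\end{proof}

\subsection{The limit $\gamma\to\infty$}

We use here Theorems \ref{thm:rate} and \ref{thm:long}, whose proofs in Sections \ref{sec:rate} and \ref{sec:long} are independent of the present section. Take the subsequence given by Proposition \ref{prop:compact}. In view of Proposition \ref{prop:identity}, only the strong convergences remain to be proved.

For large $n$ the initial masses are bounded below. Fix $T>T_*$. By Theorem \ref{thm:long} and \eqref{entropy},
\begin{equation}\label{tail}
\sup_{t\ge T}\|u_n(t)-1\|_1+\int_T^\infty\cD(u_n)\to0,\qquad(u,p,j)=(1,p_H,0)\ \text{ for }t\ge T .
\end{equation}

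\noindent\textbf{Step 1. The density and the flux.}
Let $t_n\to t\in[0,\infty]$, and put $u(\infty)=1$. By \eqref{energy},
\begin{multline}\label{four}
\frac12[u_n(t_n)]_{\eps_n}^2+\int_0^{t_n}\|j_n\|_2^2+\int_0^{t_n}\|\sqrt{u_n}\,G(p_n)\|_2^2+\int_0^{t_n}\cR_n\\
\le\cE(u_{0,n})+p_H\int u_n(t_n)+p_H\int_0^{t_n}[u_n]_{\eps_n}^2 .
\end{multline}
By Proposition \ref{prop:compact}, \eqref{est1} and \eqref{tail}, the right side converges to the same expression for $u$ at time $t$. By Proposition \ref{prop:identity}, this expression equals the left side written for $(u,p,j)$. Each of the four terms on the left is lower semicontinuous along the sequence. Therefore each of them converges.

The first term shows that $b_{\eps_n}^{1/2}\hat u_n(t_n)\to b_\eps^{1/2}\hat u(t)$ in $\ell^2$. By \eqref{symbol}, $u_n(t_n)\to u(t)$ in $L^2$, and in $H^1$ if $\eps_n\equiv0$. The sequence $t_n$ is arbitrary, and $u$ is continuous on $[0,\infty]$ with values in the same space. So the convergence is uniform in time, and \eqref{est3} gives \eqref{conv1}.

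Next choose $t_n\to\infty$ so fast that $\int_{t_n}^\infty(\|j_n\|_2^2+\|\sqrt{u_n}\,G(p_n)\|_2^2)\to0$. The second and third terms in \eqref{four} then give convergence of the norms in $L^2(Q)$. Since $|j|\le|\tilde\jmath|$, we obtain $\tilde\jmath=j$ and
\begin{equation}\label{strong}
j_n\to j,\qquad\sqrt{u_n}\,G(p_n)\to\sqrt u\,G(p)\qquad\text{in }L^2(Q).
\end{equation}

\noindent\textbf{Step 2. The pressure.}
After a further extraction, \eqref{strong} gives $p_n\to p$ a.e.\ on $\{u>0\}$. On $\{u=0\}$ we have $p_n=u_n^{\gamma_n}\to0=p$. With $\sigma\in(0,1)$ as in \eqref{vacuum} below,
\[
G(p_n)^2\le Cu_nG(p_n)^2+p_H^2\one_{\{v_n<\sigma\}} .
\]
The right side is equi-integrable on $Q_T$. Its integral over $\Omega\times(T,\infty)$ tends to zero, by \eqref{strong}, \eqref{tail} and \eqref{vacuum}. Hence $\|p_n-p\|_{L^2(Q)}\to0$.

\medskip\noindent\textbf{Step 3. The chemical potential.}
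We need $B_{\eps_n}u_n\to B_\eps u$ in $L^2(Q)$. For $\eps>0$ this follows from \eqref{conv1}, \eqref{est1} and \eqref{tail}. Let $\eps=0$. By \eqref{symbol}, $\|B_{\eps_n}u_n\|_2\le[\nabla u_n]_{\eps_n}$. Hence \eqref{entropy} and Proposition \ref{prop:compact}(c) give
\[
\limsup_{n\to\infty}\int_Q|B_{\eps_n}u_n|^2\le\Phi(u_0)-p_H\int_Qu|\log u|=\int_Q|\Delta u|^2 ,
\]
where the equality is \eqref{locent} with $\phi=1$. So the weak convergence is strong, and \eqref{conv2} is proved.

\medskip\noindent\textbf{Step 4. The pressure gradient for $\eps>0$.}
By Lemma \ref{exist} and Theorem \ref{thm:rate}, each $u_n$ is bounded, so $p_n\in L^2(0,T;H^1)$. Put
\[
X_n=\sqrt{u_n}\,\nabla p_n,\quad Y_n=\eps_n^{-2}\sqrt{u_n}\,\nabla u_n,\qquad X=\nabla p,\quad Y=\eps^{-2}\sqrt u\,\nabla u .
\]
By \eqref{strong}, $X_n+Y_n=j_n+\eps_n^{-2}\sqrt{u_n}\,\nabla\omega_{\eps_n}*u_n\to X+Y$ in $L^2(Q_T)$. Since $X_n\cdot Y_n\ge0$ and $X\cdot Y=0$,
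\[
\limsup_{n\to\infty}\int_{Q_T}\big(|X_n|^2+|Y_n|^2\big)\le\int_{Q_T}\big(|X|^2+|Y|^2\big).
\]
We have $Y_n\rightharpoonup Y$, hence $X_n\rightharpoonup X$, and so both converge strongly. On $\{u_n\le1/2\}$ we have $|\nabla p_n|\le\gamma_n2^{1-\gamma_n}|\nabla u_n|$. The factor $u_n^{-1/2}\one_{\{u_n>1/2\}}$ is bounded, and tends to $1$ a.e.\ where $X\ne0$. Hence $\nabla p_n\to\nabla p$ in $L^2(Q_T)$. The limit is unique by Theorem \ref{thm:rate}, so the whole sequence converges. \qed

\section{The pressure jump: proof of Theorem \ref{thm:jump}}

In this section $\gamma=\infty$, $\eps=0$ and $w=1-u$. We extend the solution periodically to $\R^d$. By periodizing the test functions, we may use \eqref{weak} and Lemmas \ref{lem:var} and \ref{lem:locent} with test functions of compact support in $\R^d$. For $0\le u\le1$ we have
\begin{equation}\label{elem}
w^2/2\le h(u)\le w^2,\qquad w-w^2\le u|\log u|\le w .
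\end{equation}

\subsection{A weighted estimate}

\begin{lemma}\label{lem:cacc}
Let $\rho(x,t)$ be the positive part of a smooth function, with compact support in $x$. Suppose that $|\nabla\rho|\le K$, $\rho|D^2\rho|\le K^2$ and $\rho^3|\p_t\rho|\le K^4$ on $\{\rho>0\}$. Then
\[
\ddt\int\rho^6h(u)+\frac12\int\rho^6|\Delta u|^2+K^2\int\rho^4|\nabla u|^2+p_H\int\rho^6u|\log u|\le C(d)K^4\int\rho^2w^2 .
\]
\end{lemma}

\begin{proof}
Define $\Lambda$ by $\Lambda'(y)=1+(2+\log y)^2$ and $\Lambda(1)=0$. Then $|\Lambda(u)|\le Cw$, and $\Lambda(u)\in H^1(\Omega)$ for a.e.\ $t$ because $\Lambda'(y)\le Cy^{-1/2}$. Put
\[
M=\int\rho^6|\Delta u|^2,\qquad L=K^2\int\rho^4\Lambda'(u)|\nabla u|^2,\qquad S=K^4\int\rho^2w^2 .
\]
For $\phi=\rho^6$, the right side of \eqref{locent} is at most $CS+CM^{1/2}(L^{1/2}+S^{1/2})$, by \eqref{elem}. Moreover,
\[
L=-K^2\int\Lambda(u)\DIV(\rho^4\nabla u)\le CS^{1/2}\big(M^{1/2}+L^{1/2}\big),
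\]
so $L\le C(S^{1/2}M^{1/2}+S)$. Young's inequality gives the claim.
\end{proof}

\subsection{The tumor zone is open}

Fix $(x_0,t_0)\in Q$, and let $\cC_r=\{|x|<r,\ |t|<r^4\}$. For small $r\le1$, put
\[
w_r(x,t)=w(x_0+rx,t_0+r^4t),\qquad E(r)=\int_{\cC_1}w_r^2 .
\]
Let $1/2\le r_1<r_2\le1$. We apply Lemma \ref{lem:cacc} to a cut-off function between the cylinders of radii $rr_1$ and $rr_2$ around $(x_0,t_0)$, with $K=C/(r(r_2-r_1))$. After integrating in time, rescaling and using \eqref{elem}, we get
\[
\sup_{|t|<r_1^4}\int_{\{|x|<r_1\}}w_r^2+\int_{\cC_{r_1}}\big(|\nabla w_r|^2+r^4w_r\big)\le\frac C{(r_2-r_1)^4}\int_{\cC_{r_2}}w_r^2 .
\]
Let $q=2+4/d$. By Lemma \ref{lem:tools}(b),
\begin{equation}\label{revH}
\|w_r\|_{L^q(\cC_{r_1})}^2+r^4\|w_r\|_{L^1(\cC_{r_1})}\le\frac C{(r_2-r_1)^4}\int_{\cC_{r_2}}w_r^2 .
\end{equation}
We use this twice. First, H\"older's inequality gives
\[
E(r/2)\le C\,|\{w_r>0\}\cap\cC_1|^{1-2/q}\,E(r).
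\]
The cylinders are the balls of a doubling metric, so the Lebesgue density theorem applies to them. For a.e.\ $(x_0,t_0)\in\{u=1\}$, the factor in front of $E(r)$ therefore tends to zero with $r$. At such a point, $E(r)=o(r^8)$ along dyadic radii.

Second, let $y_k$ be the integral of $w_r^2$ over the cylinder of radius $\frac12+2^{-k-1}$, and let $\alpha=2/(d+4)$. The interpolation inequality $\|f\|_{L^2}^2\le\|f\|_{L^1}^{2\alpha}\|f\|_{L^q}^{2-2\alpha}$ and \eqref{revH} give
\[
y_{k+1}\le Cr^{-8\alpha}(16^ky_k)^{1+\alpha}.
\]
By Lemma \ref{lem:tools}(c), there is $c>0$ such that $y_k\to0$ if $y_0=E(r)\le cr^8$. In that case $w_r=0$ on $\cC_{1/2}$.

Let $\mathcal O$ be the largest open set on which $u=1$ a.e. We have shown that it contains almost every point of $\{u=1\}$. In $\mathcal O$, \eqref{weak} reads $j=\nabla p$ and $\Delta p+G(p)=0$. This proves (i).

\subsection{Failure of Sobolev regularity for the pressure}

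We show that a pressure in $W^{1,1}$ would force a saturated ball to expand at infinite speed.

\begin{lemma}\label{lem:speed}
Let $0\le t_0<t_1$. Suppose that $u(t_0)=1$ on a ball, and that $p(t)\in W^{1,1}(\Omega)$ for a.e.\ $t\in(t_0,t_1)$. Then $u(t_0)\equiv1$.
\end{lemma}

\begin{proof}
\textbf{Step 1. An inequality without the pressure.}
For a.e.\ $t\in(t_0,t_1)$, both $p$ and $u\mu$ are in $W^{1,1}$. They agree a.e.\ on $\{u=1\}$, and $p=0$ elsewhere. Hence $\nabla p=j\one_{\{u=1\}}$, and $p\in H^1$. Let $\phi\ge0$ be of class $C^4$, with compact support in $x$. We take $\psi=\phi\min(p/\delta,1)$ in Lemma \ref{lem:var}, discard the term containing $|\nabla p|^2$, and let $\delta\to0$:
\[
\int\nabla p\cdot\nabla\phi\le\int_{\{p>0\}}G(p)\phi\le\int uG(p)\phi .
\]
With \eqref{weak} and \eqref{flux}, this gives
\begin{equation}\label{sub}
\begin{split}
\ddt\int w\phi&\le\int w\,\p_t\phi+\int\Delta u\,(u\Delta\phi+\nabla u\cdot\nabla\phi)\\
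&=\int w\Big(\p_t\phi-\frac{1+u}2\Delta^2\phi\Big)-\int\Big(D^2\phi\,\nabla u\cdot\nabla u+\frac12|\nabla u|^2\Delta\phi\Big).
\end{split}
\end{equation}
In the second line we used $u\Delta u=\frac12\Delta(u^2-1)-|\nabla u|^2$ and $\Delta u\nabla u=\DIV(\nabla u\otimes\nabla u)-\frac12\nabla|\nabla u|^2$.

\medskip\noindent\textbf{Step 2. An expanding weight.}
Let the ball be $\{|x|<R_0\}$. Fix any speed $V>0$, and put
\[
R(t)=R_0+V(t-t_0),\qquad\rho=\big(R(t)^2-|x|^2\big)_+,\qquad\phi=\rho^6 .
\]
Constants may now depend on $R_0$, $V$ and $t_1-t_0$. For $k\ge3$ we have $\Delta\rho^k=4k(k-1)R^2\rho^{k-2}-2k(2k-2+d)\rho^{k-1}$. Consequently
\[
\Delta^2\phi=5760R^4\rho^2+O(\rho^3),\qquad|\p_t\phi|\le C\rho^5,\qquad D^2\phi\ge-12\rho^5\,\mathrm{Id}.
\]
By Young's inequality, $\frac{1+u}2\Delta^2\phi-\p_t\phi\ge c\rho^2-C\rho^6$. Define
\[
X=\int\rho^2w,\quad Y=\int\rho^6w,\quad Z=\int\rho^6h(u),\quad N=\int\big(\rho^6|\Delta u|^2+\rho^4|\nabla u|^2\big).
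\]
An integration by parts and the inequality $w^2\le w$ give
\[
\int\rho^5|\nabla u|^2\le C\int w\big(\rho^5|\Delta u|+\rho^4|\nabla u|\big)\le C\Big(\int\rho^4w\Big)^{1/2}N^{1/2}\le CX^{1/4}Y^{1/4}N^{1/2}.
\]
Thus \eqref{sub} and Lemma \ref{lem:cacc} yield
\[
Y'+cX\le CY+CX^{1/4}Y^{1/4}N^{1/2},\qquad Z'+cN\le CX .
\]
We add a small multiple $\theta>0$ of the second inequality to the first. By Young's inequality, $(Y+\theta Z)'\le CY$. Since $Y(t_0)=Z(t_0)=0$, Gronwall's lemma gives $Y=0$ on $(t_0,t_1)$. So $u(t)=1$ on $\{|x|<R(t)\}$. As $V$ is arbitrary, $u(t)\equiv1$ for $t\in(t_0,t_1)$, and by continuity for $t=t_0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:jump}. In (ii), suppose that $\{u=1\}$ has positive measure in $\Omega\times I$. By (i) and the continuity of $u$ in $L^2$, there is $t_0\in I$ such that $u(t_0)=1$ on a ball. Lemma \ref{lem:speed} gives $u(t_0)\equiv1$, a contradiction.

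The first claim in (iii) is Lemma \ref{lem:speed} with $t_0=0$. If $\nabla p_n$ were bounded in $L^q(Q_T)$ along a subsequence, Proposition \ref{prop:compact} would give a weak solution with datum $u_0$ and $\nabla p\in L^q(Q_T)$. The first claim excludes this. \qed

\section{Uniqueness and rate: proof of Theorem \ref{thm:rate}}\label{sec:rate}

Put $a=\eps^{-2}$ and $\lambda=1+1/\gamma$. Let $u_1$ be a solution with exponent $\gamma$. For $\gamma<\infty$, we only require it to be a nonnegative distributional solution in $L^{\gamma+2}(Q_T)$. This class contains the weak solutions, since $\sqrt u\,p\in L^2(Q_T)$. Let $u_2$ be a solution with bounded pressure, given by Lemma \ref{exist}, with exponent $\gamma$ or $\infty$. With $P_i$ as in \eqref{flux}, the distributional form of \eqref{CH} is
\[
\p_tu_i=(\Delta-\lambda)P_i+\frac a2\Delta u_i^2-a\DIV(u_i\nabla\omega_\eps*u_i)+p_Hu_i+f_i .
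\]
Here $f_1=0$, while $f_2=0$ if the exponents agree and $f_2=p_2/\gamma$ otherwise. Integration in space shows that the mass of $u_1$ is locally bounded in time. Set
\[
U=u_1-u_2,\qquad W=(\lambda-\Delta)^{-1}U,\qquad y=\int UW=\lambda\|W\|_2^2+\|\nabla W\|_2^2 ,
\]
so that $y$ is comparable to $\|U\|_{H^{-1}}^2$. We have $U\in L^r(Q_T)$ and $\p_tW\in L^{r'}(Q_T)$, with $r=\gamma+2$ if $\gamma<\infty$ and $r=2$ otherwise. Mollification in space therefore justifies the identity
\begin{multline*}
\frac12y'+\int(P_1-P_2)U+\frac a2\int(u_1+u_2)U^2=\frac a2\int(u_1+u_2)U\lambda W\\
+a\int\big(U\,\nabla\omega_\eps*u_1+u_2\,\nabla\omega_\eps*U\big)\cdot\nabla W+p_Hy-\int f_2W .
\end{multline*}
We have $|U|\le u_1+u_2\le|U|+C$ and $\|\lambda W\|_3\le\|U\|_3$. Hence $\int(u_1+u_2)(\lambda W)^2\le\int(u_1+u_2)U^2+Cy$. The first term on the right is thus at most $\frac a2\int(u_1+u_2)U^2+Cy$. For $\xi=\nabla\omega_\eps*u_1$, integration by parts gives
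\[
\Big|\int(\lambda W-\Delta W)\,\xi\cdot\nabla W\Big|\le C\|\nabla\xi\|_\infty\,y\le Cy .
\]
Finally, $\|\nabla\omega_\eps*U\|_\infty\le Cy^{1/2}$. Altogether,
\begin{equation}\label{stab}
\frac12y'+\int(P_1-P_2)U\le Cy+\|f_2\|_2^2 .
\end{equation}

If the exponents agree, then $(P_1-P_2)U\ge0$, and equal data give $u_1=u_2$. The equation then gives $P_1=P_2$, and \eqref{flux} gives $j_1=j_2$. In particular, all weak solutions satisfy $p\le p_H+C_\eps$.

Now let $\gamma<\infty$, and let $u_2$ have exponent $\infty$. Since $P_1(1-u_1)\le1/\gamma$ and $u_1-1\le p_1/\gamma$,
\[
(P_1-p_2)U\ge-P_1(1-u_1)-p_2(u_1-1)\ge-C/\gamma .
\]
So \eqref{stab} and Gronwall's lemma prove the estimate for $t\le T_*$. For $t\ge T_*$ we use Theorem \ref{thm:long}. We have $u_2=1$ and $|u_H-1|\le C/\gamma$. Since $u_1$ is uniformly bounded, $\|u_1-u_H\|_2^2\le C\Phi(u_1)\le C\gamma^{-2}$. \qed

\section{Convergence to equilibria: proof of Theorem \ref{thm:long}}\label{sec:long}

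In Steps 1--3, constants depend only on $\Omega,\omega,p_H,m$. We abbreviate $\Phi=\Phi(u(t))$ and $\cD=\cD(u(t))$.

\medskip\noindent\textbf{Step 1. The set of small densities.}
Since $h(v)\le1-v$ on $[0,1]$, we have $\Phi\le\Phi(u_0)\le|\Omega|-m'$, where $m'=m/\max(1,p_H)$. Choose $\sigma\in(0,1/2)$ such that $(1-h(2\sigma))|\Omega|\le m'/2$. From $h(2\sigma)|\{v<2\sigma\}|\le\Phi$ we get $|\{v\ge2\sigma\}|\ge m'/2$. The function $(2\sigma-v)_+$ vanishes on this set, so Poincar\'e's inequality and \eqref{est1} give
\begin{equation}\label{vacuum}
|\{v<\sigma\}|\le\sigma^{-2}\|(2\sigma-v)_+\|_2^2\le C\|\nabla v\|_2^2\le C\cD .
\end{equation}

\noindent\textbf{Step 2. The dissipation controls the entropy.}
Let $f=|v-1|$. For $v\ge\sigma$ we have $v|\log v|\ge\sigma f$ and $|v^\gamma-1|\ge c\min(1,\gamma f)$. Together with \eqref{vacuum}, this gives
\begin{equation}\label{diss}
\|\nabla f\|_2^2+\int\min(f,\gamma f^2)\le C\cD ,
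\end{equation}
where the minimum is $f$ if $\gamma=\infty$. Suppose that $\cD\le1$, and let $\beta=\frac{d+4}{d+2}\in(1,2)$. By \eqref{diss}, $\|\min(f,1/\gamma)\|_2^2\le C\cD/\gamma$ and $\|(f-1/\gamma)_+\|_1\le C\cD$. Nash's inequality, Lemma \ref{lem:tools}(d), then gives $\|(f-1/\gamma)_+\|_2^2\le C\cD^\beta$. Since $h(v)\le f^2$, we find $\Phi\le C(\cD/\gamma+\cD^\beta)$. As $\Phi\le|\Omega|$, it follows that, whatever the size of $\cD$,
\begin{equation}\label{EED}
\cD\ge c\min\big(\gamma\Phi,\Phi^{1/\beta}\big).
\end{equation}

\noindent\textbf{Step 3. Uniform decay.}
By \eqref{entropy}, $\Phi$ agrees a.e.\ with a nonincreasing function $y$ such that $y'\le-\cD$ a.e. The singular part of the derivative of $y$ is nonpositive, so we may integrate \eqref{EED}. As long as $y>\gamma^{-(d+4)/2}$, we have $(y^{2/(d+4)})'\le-c$. This phase ends before a time $T_*$ which does not depend on $\gamma$ or $\eps$. Afterwards $y'\le-c\gamma y$ if $\gamma<\infty$, and $y=0$ if $\gamma=\infty$. By \eqref{entropy}, the resulting bounds on $\Phi$ hold for every $t\ge T_*$.

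The first inequality in \eqref{decay} follows from $h(v)\ge(\sqrt v-1)^2$, the Cauchy-Schwarz inequality and the bound on the mass. If $\gamma=\infty$, then $u=1$ for $t\ge T_*$. For these times \eqref{weak} reduces to $j=\nabla p$ and $\Delta p+p_H-p=0$, so $p=p_H$ and $j=0$.

\medskip\noindent\textbf{Step 4. The optimal exponent.}
Fix $\gamma<\infty$ and $0<\nu<\nu'<\gamma p_H$. Since $g_\gamma(v)/h(v)\to2\gamma$ as $v\to1$, there is $\delta>0$ such that $p_Hg_\gamma(v)\ge2\nu'h(v)$ where $f\le2\delta$. Elsewhere $h(v)\le4(f-\delta)_+^2$. By \eqref{diss} and Nash's inequality,
\[
\Phi\le\frac{\cD}{2\nu'}+C_\delta\cD^\beta\qquad\text{if }\cD\le1 .
\]
Hence $\cD\ge2\nu\Phi$ once $\Phi$ is small, and $\Phi=O(e^{-2\nu t})$. Conversely, a constant datum in $(0,u_H)$ gives the solution of $u'=u(p_H-u^\gamma)$. For this solution, $e^{\gamma p_Ht}(u_H-u(t))$ has a positive limit. \qed

\appendix
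\section{Technical tools}

The first lemma is the inequality of Lions and Villani \cite{LV}, combined with the Calder\'on-Zygmund estimate. We include the proof because we need a constant independent of the exponent.

\begin{lemma}\label{lem:LV}
There is $C=C(\Omega)$ such that, for $2\le q\le3$ and $0\le u\in H^2(\Omega)$ with $\Delta u\in L^q(\Omega)$,
\[
\|D^2u\|_q+\Big\|\frac{|\nabla u|^2}u\one_{\{u>0\}}\Big\|_q\le C\|\Delta u\|_q .
\]
\end{lemma}

\begin{proof}
The bound on $D^2u$ is the Calder\'on-Zygmund inequality, whose constant is bounded for $q\in[2,3]$ by interpolation. Let $u$ be smooth and positive, and $\Theta=|\nabla u|^2/u$. The integral of $\DIV(\Theta^{q-1}\nabla u)$ vanishes, which gives
\[
(q-1)\int\Theta^q\le(2q-2+\sqrt d)\int\Theta^{q-1}|D^2u| .
\]
So $\|\Theta\|_q\le(2+\sqrt d)\|D^2u\|_q$. In general we mollify $u$, add a small positive constant, and use Fatou's lemma.
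\end{proof}

The remaining facts are classical. See \cite{Simon} for (a) and \cite[Chapter II]{LSU} for (b) and (c); statement (d) is Nash's inequality on the torus.

\begin{lemma}\label{lem:tools}
\begin{itemize}
\item[(a)] Let $X$ be a Banach space and $f\in L^3(0,T;X)$. If $\|f(\cdot+\tau)-f\|_{L^3(0,T-\tau;X)}\le C\tau^{1/2}$ for $0<\tau<T$, then $f$ has a representative in $C^{1/6}([0,T];X)$.
\item[(b)] On a cylinder $\cC_r$ with $1/2\le r\le1$, one has $\|f\|_{L^{2+4/d}}\le C(d)\big(\|f\|_{L^\infty_tL^2_x}+\|\nabla f\|_{L^2}\big)$.
\item[(c)] Let $y_k\ge0$ satisfy $y_{k+1}\le Ab^ky_k^{1+\alpha}$, with $A,\alpha>0$ and $b>1$. If $y_0\le A^{-1/\alpha}b^{-1/\alpha^2}$, then $y_k\to0$.
\item[(d)] For $f\in H^1(\Omega)$, one has $\|f\|_2^2\le C\big(\|\nabla f\|_2^{2d/(d+2)}\|f\|_1^{4/(d+2)}+\|f\|_1^2\big)$.
\end{itemize}
\end{lemma}

\end{document}
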